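# Gate-optimal digital quantum simulation of spin chains with exchange interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-qubit gates dominate the error of digital quantum simulations on superconducting hardware, yet the smallest number of gates needed to simulate a given spin model is generally unknown. Here, we determine this number, including its leading constant, for the XY and transverse-field Ising chains on a line of qubits. For $N$ spins and a light cone of length $T$, with $\ln(N/\varepsilon)\ll T\le N$ and a vanishing error $\varepsilon$, it is $(1+o(1))\,T(4N-T)/\pi^2$. At later times, for $N\ll T\ll N^2/\ln(N/\varepsilon)$, it settles at the lower value $N^2/4$. We reach this count with exchange gates and single-qubit rotations by sorting fermionic wave packets with *iSWAP* gates. An entropic argument shows that no unitary circuit of arbitrary nearest-neighbour gates does better to leading order, even with ancillas.

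---

A digital quantum simulator builds the evolution of a many-body system from a sequence of elementary gates [1]. In circuit quantum electrodynamics, Salathé *et al.* simulated Heisenberg and Ising dynamics of two spins with the native exchange interaction [2], following the proposal of Ref. [3]. The fidelity was limited mainly by the exchange gates, so that adding Trotter steps eventually made the result worse. This raises the question of how few two-qubit gates such a simulation needs.

Known answers are either upper or lower bounds. For $N$ spins, time $\tau$ and error $\varepsilon$, product formulas give nearly linear scaling in $N\tau$ [4]. Block decompositions reduce the overhead to a polylogarithm [5], and recently to a single logarithm, $O(N\tau\log(N\tau/\varepsilon))$ [6]. The XY and Ising chains map to free fermions [7] and can be compiled into $N(N-1)/2$ two-qubit gates for any $\tau$ [8,9]. Applying these circuits to light-cone blocks [10] gives $O(N\tau)$ gates once $\tau\gtrsim\log(N/\varepsilon)$. Lower bounds have been obtained for worst-case time-dependent Hamiltonians [5] and from the entanglement across each cut [11]. Exact optima are known within restricted gate sets, for Gaussian states prepared by matchgates [12] and for Majorana permutations built from braids [13]. To our knowledge, the upper and lower bounds have not been matched in their leading constant for the evolution of a spin chain with unrestricted two-qubit gates.

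Here we match them for the XY and Ising chains, and show that the exchange interaction attains the optimum. The work is analytical, and complete proofs are given in the appendices.

We consider open chains with the Hamiltonians

$$
H_{xy}=\frac J2\sum_{j=1}^{N-1}\left(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}\right),\qquad
H_I=J\sum_{j=1}^{N-1}\sigma^x_j\sigma^x_{j+1}+\frac B2\sum_{j=1}^N\sigma^z_j, \tag{1}
$$

where $J$ and $B$ are nonzero. The maximal group velocities are $v=2|J|$ and $v=\min(2|J|,|B|)$, respectively. We express the time through $T=v\tau$ and write $L=\min(T,N)$. The target is $U=e^{-iH\tau}$.

The qubits are arranged on a line, and the spins appear in their natural order at the input and at the output. Single-qubit rotations are not counted. We compare two costs. The first, $G_{xy}$, is the least number of nearest-neighbour XY gates $\exp[-i\phi(\sigma^x\sigma^x+\sigma^y\sigma^y)/2]$ in an ancilla-free circuit within operator-norm distance $\varepsilon$ of $U$, up to a phase. The second, $G$, is the least number of arbitrary nearest-neighbour two-qubit unitaries in a circuit with process fidelity at least $1-\varepsilon^2$. For $G$, any number of ancillas may be placed anywhere on the line, prepared in $|0\rangle$ and discarded at the end. Clearly $G\le G_{xy}$.

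Both costs are governed by a classical problem, in the spirit of the quasiparticle picture of quenches [14]. Two independent particles start at uniformly random points of $[0,1]$, with velocities $u=\cos\varphi$ for uniformly random $\varphi$, and reflect at the ends. Let $p(s)$ be the probability that their order is reversed at time $s$. We show in Appendix E that

$$
p(s)=\frac{2s(4-s)}{\pi^2}\quad(s\le1),\qquad 0.29<p(s)<0.71\quad(s\ge1),\qquad \lim_{s\to\infty}p(s)=\frac12, \tag{2}
$$

and give a series valid for all $s$.

Our main result is the following. *There are constants $C,\kappa_0>0$, depending only on $B/J$, such that for both models, whenever $N\ge2$, $0<\varepsilon\le1/4$ and*

$$
\kappa:=\left[\frac{T\ln(N/\varepsilon)}{L^2}\right]^{1/5}\le\kappa_0,
$$

*the gate counts satisfy*

$$
(1-4\varepsilon)\,\frac{N^2}{2}\,p(T/N)-C\kappa NL\;\le\;G\;\le\;G_{xy}\;\le\;\frac{N^2}{2}\,p(T/N)+C\kappa NL. \tag{3}
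$$

By Eq. (2), the main term is of order $NL$. The bounds therefore coincide to leading order when $\varepsilon\to0$ and $\ln(N/\varepsilon)\ll T\ll N^2/\ln(N/\varepsilon)$. In this range

$$
G\simeq G_{xy}\simeq
\begin{cases}
T(4N-T)/\pi^2, & T\le N,\\[2pt]
N^2/4, & T\gg N.
\end{cases} \tag{4}
$$

The leading cost is independent of the precision, and the magnetic field enters only through $v$. The cost is also not monotonic in time. It reaches $3N^2/\pi^2\approx0.30N^2$ at $T=N$ before approaching $N^2/4$.

For $T\ll N$, the optimum is $4NT/\pi^2\approx0.41NT$. This is less than the $NT/2$ gates in a filled brick-wall circuit just deep enough to contain the light cone. Extended to a chain, the Ising protocol of Ref. [2] uses $2n(N-1)$ XY gates for $n$ Trotter steps, so the optimum costs as much as $n=2T/\pi^2$ steps. For the field $B=3J$ used there, this amounts to one step per phase angle $2|J|\tau\approx4.9$. For $T\gg N$, the optimum is half the two-qubit gate count of Refs. [8,9].

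The optimal protocol has three stages,

$$
U\approx\hat\Gamma^\dagger\,W\,\hat O^\dagger. \tag{5}
$$

First, $\hat O^\dagger$ acts within blocks of about $\kappa L$ qubits and assigns a fermionic wave packet to each qubit. Second, $W$ sorts these packets by their destinations. It applies one *iSWAP* gate, acting as a fermionic swap [8], to each pair whose order must change. Third, $\hat\Gamma^\dagger$ restores the shapes and phases of the packets. The first and third stages need only $O(\kappa L)$ gates per bond (Appendices A to C).

To show that the swaps cannot be avoided, we assign to any circuit a matrix of conditional mutual informations between its inputs and outputs. The inversion number of this matrix changes by at most one under any nearest-neighbour gate (Appendix D). Counting entanglement cut by cut [11] detects only half the total displacement of the packets, which is $NT/\pi$ for $T\ll N$ and $N^2/6$ for $T\gg N$. The inversion number also detects overtaking among packets that move in the same direction, and it supplies the missing factors $4/\pi$ and $3/2$.

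Equation (3) is asymptotic and converges slowly, so it does not imply a saving on present small devices. We have not optimized the depth, and the lower bound does not cover long-range couplers or measurement with feedforward. The inversion bound applies to any unitary on a line, including Heisenberg dynamics. Whether it can be attained for that interacting model remains open.

## Appendix A: Fermionic representation and elementary gates

Throughout, $C$ denotes constants that depend only on $B/J$ and may change from line to line, and $\kappa_0$ is taken sufficiently small. We set $\Lambda=\ln(N/\varepsilon)>1$ and $\lambda=\Lambda/(\kappa L)$. From $\kappa^5=\Lambda T/L^2$ and $L\le T$ we obtain

$$
L\ge\kappa^{-5},\qquad T/L\le\kappa^5L,\qquad \lambda\le\kappa^4,\qquad\lambda^2T=\kappa^3\Lambda,\qquad \lambda^{-1}\le N\le e^\Lambda. \tag{A1}
$$

In particular, powers of $N$ and $1/\lambda$ can be absorbed into factors $e^{C\Lambda}$.

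Define the Majorana operators $\gamma_{2j-1}=\sigma^z_1\cdots\sigma^z_{j-1}\sigma^x_j$ and $\gamma_{2j}=\sigma^z_1\cdots\sigma^z_{j-1}\sigma^y_j$. Then

$$
\sigma^z_j=-i\gamma_{2j-1}\gamma_{2j},\qquad
\sigma^x_j\sigma^x_{j+1}=-i\gamma_{2j}\gamma_{2j+1},\qquad
\sigma^y_j\sigma^y_{j+1}=i\gamma_{2j-1}\gamma_{2j+2}.
$$

A unitary $V$ generated by quadratic terms acts as $V\gamma_mV^\dagger=\sum_{m'}(R_V)_{m'm}\gamma_{m'}$. The matrix $R_V\in SO(2N)$ is multiplicative and fixes $V$ up to a phase [15]. Moreover,

$$
\min_\chi\|V-e^{i\chi}V'\|\le N\|R_V-R_{V'}\|. \tag{A2}
$$

Indeed, $R_V^{\mathsf T}R_{V'}$ consists of $N$ planar rotations by angles at most $\frac\pi2\|R_V-R_{V'}\|$. Each lifts to a unitary whose distance from the identity is at most half its angle.

A Givens rotation of the indices $(2j-1,2j)$ is a single-qubit $z$ rotation. A rotation of $(2j,2j+1)$ is a gate $e^{-i\phi\sigma^x\sigma^x}$. It equals two XY gates, one of them enclosed by $\pi$ pulses about $x$ on one qubit [2,3]. The XY gate with $\phi=\pi/2$, which we call *iSWAP*, exchanges the two Majorana operators of one qubit with those of its neighbour, up to signs and order.

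We use the following form of Givens elimination. *Let $Q\in SO(n)$ and $d\ge1$. Suppose that, for every $m$, the part of column $m$ in rows beyond $m+d$ has norm at most $\eta\le1/(2\sqrt n)$. Then there is a product $\Gamma$ of Givens rotations, at most $d$ for each pair $(m,m+1)$, with*

$$
\|\Gamma Q-1\|\le4n^{3/2}\eta. \tag{A3}
$$

To prove this, delete the small parts, which changes $Q$ by at most $\delta=\sqrt n\,\eta$ in norm. Clear the columns $m=1,\dots,n-1$ in turn, rotating the rows from $m+d$ up to $m$ and leaving a nonnegative pivot. No entries are created below the band. The result $\Delta$ is upper triangular with $\|\Delta-\Gamma Q\|\le\delta$, and its diagonal is positive because $\det\Delta>0$.

Since $\Gamma Q$ is orthogonal, $\|\Delta-(\Delta^{\mathsf T})^{-1}\|\le3\delta$. The matrix $(\Delta^{\mathsf T})^{-1}$ is lower triangular with diagonal $1/\Delta_{mm}$. Hence every entry of $\Delta-1$ is at most $3\delta$ in modulus, which gives Eq. (A3).

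Now let $R=R_U$. Up to conjugation by a diagonal unitary, which affects none of the estimates below, $R=e^{-ihT}$. Here $h$ is a hopping matrix on sites $1,\dots,M$, with amplitude $a$ on the bonds $(m,m+1)$ with odd $m$ and amplitude $b$ on the others.

For the Ising model, $M=2N$ and $(a,b)=(|B|,2|J|)/v$, so that $\min(a,b)=1$. For the XY model, $h$ consists of two decoupled chains, $\gamma_1,\gamma_4,\gamma_5,\dots$ and $\gamma_2,\gamma_3,\gamma_6,\dots$, each with $M=N$ and $a=b=1/2$. We write $\nu=M/N$. The diagonal operator $X(m)=\lceil m/\nu\rceil$ gives the qubit to which a site belongs.

Exponential weights, as in Ref. [16], give a sharp light cone,

$$
\|e^{\lambda X}Re^{-\lambda X}\|\le e^{\lambda+T\sinh\lambda}\le e^{\lambda T+2\Lambda}. \tag{A4}
$$

For the XY model, the anti-Hermitian part of $e^{\lambda X}he^{-\lambda X}$ has norm at most $\sinh\lambda$. The same holds for the Ising model with $b=1$, since $X$ increases only across the disjoint $b$ bonds. If instead $a=1$, use $\lfloor m/2\rfloor$, which differs from $X$ by $0$ or $1$ and costs the factor $e^\lambda$. Because $1\le X\le N$, the left side of Eq. (A4) is also at most $e^{\lambda L+2\Lambda}$.

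## Appendix B: Propagation of wave packets

Define an even function $E(q)$ and an odd function $\theta(q)$ by

$$
E(q)e^{i\theta(q)}=(a+b)\cos q+i(b-a)\sin q.
$$

For $a\ne b$ we take $E>0$ and $\theta$ continuous. For $a=b$ we take $E=2a\cos q$ and $\theta=0$. Both functions are analytic in a strip about the real axis, where $E'$, $E''$ and $\theta'$ are bounded. Substitution shows that

$$
\psi_q^\varsigma(m)=\varsigma^m e^{iqm+i(-1)^m\theta(q)/2},\qquad\varsigma=\pm1,
$$

solves the hopping equation on the infinite chain with energy $\varsigma E(q)$.

For uniform $q\in[0,\pi]$ and uniform $\varsigma$, the velocity $u=\varsigma E'(q)/\nu$ is distributed as $\cos\varphi$ with uniform $\varphi$. This is immediate for $a=b$. Otherwise put $c=\max(a,b)>1$, so that $E=|1+ce^{2iq}|$, and let $\varphi=\arg(1+ce^{2iq})$. Then

$$
E'=-2\sin\varphi,\qquad 2q=\varphi+\arcsin(c^{-1}\sin\varphi).
$$

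The differential of the last term integrates to zero against any function of $\sin\varphi$ over a full period, which proves the claim.

Let $g(q)=(2T/\pi)^{1/4}e^{-Tq^2}$. For $\alpha=(x,q_0,\varsigma)$ with $x\in\mathbb R$ and $q_0\in[0,\pi]$, define

$$
f_\alpha(m)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}g(q-q_0)\,e^{-iqx}\,\psi_q^\varsigma(m)\,dq,
$$

and let $u=\varsigma E'(q_0)/\nu$. Write $d\alpha$ for $dx$ times the uniform probability measure on $(q_0,\varsigma)$. On the infinite chain,

$$
\int|f_\alpha\rangle\langle f_\alpha|\,d\alpha=1,\qquad \|f_\alpha\|^2=1+O(e^{-T}). \tag{B1}
$$

For the first identity, the $x$ integral sets the two momenta equal. The average over $\varsigma$ then leaves $e^{iq(m-m')}$ for even $m-m'$ and zero otherwise, and the average over $q_0$ gives $\delta_{mm'}$. For the second, Poisson summation over even and odd $m$ couples only momenta differing by $\pi k$, with Gaussian overlap $e^{-\pi^2k^2T/2}$.

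For real $D$ and $n$, $0\le t\le T$, and $\mu>0$ below a fixed constant, we have

$$
\left|\int_{\mathbb R} g(q-q_0)\,e^{iqD-i\varsigma E(q)t+in\theta(q)}dq\right|\le Ce^{C\mu^2T+C\mu|n|-\mu|\Delta|},\qquad\Delta=D-\nu ut. \tag{B2}
$$

To see this, shift the contour by $i\mu\,\mathrm{sgn}\,\Delta$. The modulus of the integrand is then at most

$$
g(q-q_0)\exp\left[-\mu|\Delta|+C\mu^2T+C\mu T|q-q_0|+C\mu|n|\right],
$$

and completing the square gives Eq. (B2).

The ends of the chain are treated by the method of images. For $0\le x\le M+1$ and $\Theta=2(M+1)q-2\theta$, set

$$
\Psi_\alpha(m,t)=\sum_{r\in\mathbb Z}\int_{\mathbb R}\frac{dq}{\sqrt{2\pi}}\,g(q-q_0)\,e^{-iqx-i\varsigma Et+ir\Theta}\left[\psi_q^\varsigma(m)-e^{i\theta}\psi_{-q}^\varsigma(m)\right].
$$

For $0\le m\le M+1$, each term has the form (B2), with $D=\pm m+2r(M+1)-x$ and $|n|\le2|r|+2\le|\Delta|/M+5T/L$. For each sign, the values of $\Delta$ are spaced by $2(M+1)$. Since $M$ is large, Eq. (B2) with $2\mu$ in place of $\mu$ shows that the terms with $|\Delta|\ge\delta$ have total modulus at most

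$$
\frac C\mu\exp\left[C\mu^2T+C\mu T/L-\mu\delta\right]. \tag{B3}
$$

In particular, the series converges absolutely.

The bracket in $\Psi_\alpha$ vanishes at $m=0$. At $m=M+1$ it equals $\psi_q^\varsigma(M+1)(1-e^{-i\Theta})$, because $M$ is even or $\theta=0$, so the sum over $r$ telescopes to zero. Thus $\Psi_\alpha$ solves the equation on the open chain exactly, and $R\Psi_\alpha(\cdot,0)=\Psi_\alpha(\cdot,T)$.

Write $[y]_N=\mathrm{dist}(y,2N\mathbb Z)$ for the position $y$ folded into $[0,N]$. Folding is 1-Lipschitz, and $[\pm m+2r(M+1)]_{M+1}=m$. Hence every term satisfies

$$
|\Delta|\ge\big|m-[x+\nu ut]_{M+1}\big|. \tag{B4}
$$

We now divide the qubits into consecutive blocks with lengths between $\kappa L$ and $3\kappa L$. Fix a block with length $\ell$, last qubit $\bar x$ and single-particle projector $P$. Call $\alpha$ *interior* if

$$
\nu(\bar x-\ell)+w\le x\le\nu\bar x-w,\qquad w=C_1\kappa^2L,
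$$

where the constant $C_1$ is chosen below. *For interior $\alpha$, with $Y_\alpha=[\bar x+uT]_N$,*

$$
\|Pf_\alpha\|^2\ge1-\kappa,\qquad\|e^{\lambda X}RPf_\alpha\|\le e^{\lambda Y_\alpha+C\Lambda}. \tag{B5}
$$

To prove this, write $Pf_\alpha=\Psi_\alpha(\cdot,0)-\zeta$. Inside the block, $\zeta$ contains all terms of $\Psi_\alpha$ except $f_\alpha$ itself. Outside the block it contains all terms. In both cases every term has $|\Delta|\ge\max(w,|m-x|)$.

Take $\mu=\lambda/\kappa^2$, so that $2\lambda\le\mu\le\kappa^2$. Then $\mu^2T=\lambda L$, $\mu T/L=\kappa^2$ and $\mu w=C_1\lambda L$. For $C_1$ large enough, Eq. (B3) gives

$$
|\zeta(m)|\le e^{C\Lambda-2\lambda L-\lambda|m-x|}.
$$

By Eq. (B2), the same bound holds for $f_\alpha(m)$ outside the block. Since $\lambda L=\Lambda/\kappa$, this and Eq. (B1) prove the first claim.

For the second claim, the light-cone bound and $\bar x-L\le Y_\alpha$ give

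$$
\|e^{\lambda X}R\zeta\|\le e^{\lambda L+2\Lambda}\|e^{\lambda X}\zeta\|\le e^{\lambda(\bar x-L)+C\Lambda}\le e^{\lambda Y_\alpha+C\Lambda}.
$$

Next, Eqs. (B3) and (B4) with $\mu=\lambda$ give $|\Psi_\alpha(m,T)|\le e^{C\Lambda-\lambda|m-y|}$, where $y=[x+\nu uT]_{M+1}$. Replacing $x/\nu$ by $\bar x$, and the folding length $N+1/\nu$ by $N$, shows that

$$
|y/\nu-Y_\alpha|\le3\kappa L+C(1+T/N)\le C\kappa L.
$$

Since $\lambda\kappa L=\Lambda$, we obtain $\|e^{\lambda X}\Psi_\alpha(\cdot,T)\|\le e^{\lambda Y_\alpha+C\Lambda}$. Adding the two contributions proves Eq. (B5).

## Appendix C: Gate sequence

The packets $f_\alpha$ are overcomplete, whereas a circuit needs a real orthonormal basis. In each block we therefore diagonalize the real positive matrix

$$
K=PR^{\mathsf T}e^{2\lambda X}RP
$$

on the $2\ell$ Majorana indices of the block. Denote its eigenvalues by $e^{2\lambda y_1}\le\dots\le e^{2\lambda y_{2\ell}}$ and its real orthonormal eigenvectors by $\xi_k$. Then

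$$
\|e^{\lambda X}R\xi_k\|=e^{\lambda y_k}, \tag{C1}
$$

so that $R\xi_k$ decays exponentially to the right of $y_k$.

Let $F$ be the distribution function of $[\bar x+uT]_N$ for $u=\cos\varphi$. Its support is an interval ending at $\min(N,\bar x+T)$, on which the density is at least $1/(\pi L)$. Indeed, the density before folding is at least $1/(\pi T)$, and for $T>N$ each point is covered at least $2\lfloor T/N\rfloor\ge T/N$ times. The inverse function $F^{-1}$ on $[0,1]$ is therefore $\pi L$-Lipschitz. We claim that

$$
y_{2i}\le F^{-1}(i/\ell)+C\kappa L,\qquad i=1,\dots,\ell. \tag{C2}
$$

Let $\Omega_y$ be the integral of $P|f_\alpha\rangle\langle f_\alpha|P$ over interior $\alpha$ with $Y_\alpha\le y$, summed over both chains for the XY model. Equations (B1) and (B5) give $0\le\Omega_y\le P$ and

$$
\mathrm{Tr}\,\Omega_y\ge2\ell\,[F(y)-C\kappa],\qquad \mathrm{Tr}(\Omega_yK)\le2\ell e^{2\lambda y+C\Lambda}=:k_y.
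$$

If $\Pi$ projects onto the eigenvalues of $K$ above $k_y$, then $\mathrm{Tr}(\Omega_y\Pi)\le1$. Hence $P-\Pi$ has rank at least $\mathrm{Tr}\,\Omega_y-1$. It follows that, for some constant $C_2$,

$$
\#\{k:y_k\le y+C_2\kappa L\}\ge2\ell\,[F(y)-C_2\kappa].
$$

If $i/\ell+C_2\kappa\le1$, choose $y=F^{-1}(i/\ell+C_2\kappa)$. Otherwise use $y_{2i}\le F^{-1}(1)+2\kappa L$, which follows from Eq. (A4) and $X\le N$. In both cases the Lipschitz bound gives Eq. (C2).

To the $i$th qubit of the block, $j=\bar x-\ell+i$, we assign the destination $z_j=F^{-1}(i/\ell)$. Let $O$ be the block-diagonal orthogonal matrix whose columns $2j-1$ and $2j$ are $\xi_{2i-1}$ and $\xi_{2i}$, with signs chosen to give each block determinant one. By Eqs. (C1) and (C2), the corresponding columns of $RO$ have norm at most $\eta=e^{-4\Lambda}$ on the qubits beyond $z_j+C\kappa L$.

Let $\rho(j)$ be the rank of $z_j$ among all destinations, with ties broken arbitrarily. Let $\mathrm{inv}(\rho)$ be the number of pairs $j<j'$ with $\rho(j)>\rho(j')$. Then

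$$
|\rho(j)-z_j|\le C\kappa L,\qquad\left|\mathrm{inv}(\rho)-\tfrac12N^2p(T/N)\right|\le C\kappa NL. \tag{C3}
$$

To see this, draw $x$ uniformly from $[0,N]$ and draw $u=\cos\varphi$. The final position $Y=[x+uT]_N$ is again uniform (Appendix E). In the block with $\bar x-\ell<x\le\bar x$, select the qubit $j$ with index $i=\lceil\ell F([\bar x+uT]_N)\rceil$. Then $j$ is uniform on $\{1,\dots,N\}$, and

$$
|j-x|\le3\kappa L,\qquad |z_j-Y|\le3\kappa L+\pi L/\ell\le4\kappa L.
$$

The number of destinations below any $y\in[0,N]$ is thus $y+O(\kappa L)$, which is the first claim.

Now take two independent draws. Unless $|x-x'|\le6\kappa L$ or $|Y-Y'|\le8\kappa L$, the selected qubits form an inversion exactly when the two particles reverse their order. The exceptional event has probability $O(\kappa L/N)$. The probability of an inversion is $2\,\mathrm{inv}(\rho)/N^2$, which proves the second claim.

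Bubble sort realizes $\rho$ by $\mathrm{inv}(\rho)$ neighbouring transpositions, exchanging each inverted pair once. Let $W$ be the circuit with one *iSWAP* for each transposition. The signed permutation matrix $R_W$ takes the two indices of qubit $j$ to those of qubit $\rho(j)$. By Eq. (C3), $ROR_W^{\mathsf T}$ satisfies the hypothesis of Eq. (A3) with $d=O(\kappa L)$. We obtain $\Gamma$ with

$$
\|\Gamma ROR_W^{\mathsf T}-1\|\le4(2N)^{3/2}\eta.
$$

Applying Eq. (A3) with $\eta=0$ and $d=2\ell$ also decomposes each block of $O$ exactly. The circuits $\hat O$ and $\hat\Gamma$ realizing $O$ and $\Gamma$ thus contain $O(\kappa L)$ XY gates on each bond. By Eq. (A2), up to a phase,

$$
\|\hat\Gamma U\hat O-W\|\le12N^{5/2}(\varepsilon/N)^4\le\varepsilon. \tag{C4}
$$

The circuit (5) therefore has error at most $\varepsilon$ and uses $\mathrm{inv}(\rho)+O(\kappa NL)$ XY gates. This proves the upper bound in Eq. (3).

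## Appendix D: Lower bound on the gate count

Consider any circuit on a line of qubits $o_1,o_2,\dots$, including its ancillas. As in entropic studies of scrambling [17], we maximally entangle input spin $i$ with a reference qubit $r_i$. The joint state is pure throughout the circuit. With entropies in bits, define

$$
\omega_{ik}=\tfrac12I(r_i:o_k\,|\,r_{<i}\,o_{>k}),\qquad
\Phi=\sum_{i'<i,\;k'>k}\omega_{ik}\,\omega_{i'k'}. \tag{D1}
$$

Strong subadditivity [18] gives $\omega_{ik}\ge0$. The chain rule gives

$$
\sum_i\omega_{ik}=\tfrac12I(r:o_k|o_{>k})\le1,\qquad \sum_{i,k}\omega_{ik}=\tfrac12 I(r:o)=N,
$$

and the corner sums

$$
\sum_{i'<i,\;k'>k}\omega_{i'k'}=\tfrac12I(r_{<i}:o_{>k}),\qquad
\sum_{i'>i,\;k'<k}\omega_{i'k'}=\tfrac12I(r_{>i}:o_{<k}). \tag{D2}
$$

In the second sum the chain rule first yields $\frac12I(r_{>i}:o_{<k}|r_{\le i}o_{\ge k})$. The conditioning drops out because the joint state is pure.

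*A gate on neighbouring qubits changes $\Phi$ by at most one.* A gate on $o_k,o_{k+1}$ leaves all other columns of $\omega$ unchanged. It also preserves

$$
\omega_{ik}+\omega_{i,k+1}=\tfrac12I(r_i:o_ko_{k+1}|r_{<i}o_{>k+1})
$$

for each $i$. Any other column lies on the same side of both, so its products with them enter $\Phi$ only through these sums. The only part of $\Phi$ that can change is $\sum_{i'<i}\omega_{ik}\omega_{i',k+1}$. This part lies in $[0,1]$ both before and after the gate.

Single-qubit gates leave $\omega$ unchanged, and initially $\Phi=0$. Hence *the number of two-qubit gates is at least the final value of $\Phi$.* For an exact permutation of qubits, $\omega$ is the permutation matrix, so arbitrary gates cannot improve on a sorting network of swaps.

Now suppose that the circuit simulates $U$ with process fidelity at least $1-\varepsilon^2$. Let $\tilde\rho(j)$ be the position on the line of output spin $\rho(j)$, and put

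$$
n^+_{ik}=\#\{j<i:\tilde\rho(j)>k\},\qquad n^-_{ik}=\#\{j>i:\tilde\rho(j)<k\}.
$$

We claim that the final state satisfies, with $\delta=C\kappa L$,

$$
\tfrac12I(r_{<i}:o_{>k})\ge(1-2\varepsilon)n^+_{ik}-\delta,\qquad
\tfrac12I(r_{>i}:o_{<k})\ge(1-2\varepsilon)n^-_{ik}-\delta. \tag{D3}
$$

We prove the first inequality, the second being its mirror image. Discard the ancillas, which cannot increase the mutual information, so that $o_{>k}$ contains only spins. The remaining state is within trace distance $\varepsilon$ of the Choi state of $U$.

Apply $\hat\Gamma$ to the spins and $\hat O^{\mathsf T}$ to the references. Only $O(\kappa L)$ of these gates cross the boundary of $r_{<i}$ or $o_{>k}$, and each changes the mutual information by at most two bits. By Eq. (C4), the new state is within trace distance $2\varepsilon$ of the Choi state of $W$.

Let $A$ consist of the $n=n^+_{ik}$ references $r_j$ with $j<i$ and $\tilde\rho(j)>k$. Let $A'$ be the rest of $r_{<i}o_{>k}$. The references are maximally mixed, so

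$$
I(r_{<i}:o_{>k})\ge I(A:o_{>k}\,|\,r_{<i}\setminus A)=n-S(A|A'). \tag{D4}
$$

We first bound $S(A|A')$ in the Choi state of $W$. An *iSWAP* is a swap combined with a controlled-$Z$ gate and single-qubit phases [19]. The Choi state therefore holds two copies of each input bit, in $r_j$ and $o_{\tilde\rho(j)}$, with a controlled-$Z$ phase for every inverted pair.

Call $j$ *absent* if $j\ge i$ and $\tilde\rho(j)\le k$. Every other label has a copy in $A'$, so all phases among these labels can be undone by a unitary on $A'$. Each label of $A$ is inverted with every absent label. The only remaining phase on $A$ is thus $(\sigma^z)^{\otimes n}$, controlled by the parity of the absent bits.

After the absent bits are traced out, the state of $AA'$ is a mixture of at most two states. In each, $A$ is maximally entangled with part of $A'$. Hence $S(A|A')\le1-n$.

By the Alicki–Fannes–Winter inequality [20], the conditional entropies of two states at trace distance at most $\epsilon'\le1$ differ by at most $2\epsilon'\log_2\dim A+2$. With $\epsilon'=2\varepsilon$, the actual state has $S(A|A')\le3-(1-4\varepsilon)n$. Inserting this into Eq. (D4) proves Eq. (D3).

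It remains to apply Eq. (D3) twice. This is the double counting that shows Kendall's rank correlation to be monotone in the concordance order [21]. By Eq. (D2),

$$
\begin{aligned}
\Phi&=\sum_{i,k}\omega_{ik}\,\tfrac12I(r_{<i}:o_{>k})\;\ge\;(1-2\varepsilon)\sum_{i,k}\omega_{ik}\,n^+_{ik}-\delta N\\
&=(1-2\varepsilon)\sum_j\tfrac12I(r_{>j}:o_{<\tilde\rho(j)})-\delta N\\
&\ge(1-2\varepsilon)^2\sum_jn^-_{j,\tilde\rho(j)}-2\delta N
\;=\;(1-2\varepsilon)^2\,\mathrm{inv}(\rho)-2\delta N.
\end{aligned}
$$

Together with Eq. (C3), this proves the lower bound in Eq. (3).

## Appendix E: Crossing probability

The velocity distribution is symmetric. The initial and final positions of a particle therefore have the same joint law as $([\vartheta]_1,[\vartheta+su]_1)$, with $\vartheta$ uniform modulo 4. In particular, the final position is uniform.

With the square wave $\mathrm{sq}(y)=\mathrm{sgn}\sin(\pi y/2)$, the order of two particles is given by

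$$
\mathrm{sgn}\left([\vartheta]_1-[\vartheta']_1\right)=\mathrm{sgn}(\cos\pi\vartheta'-\cos\pi\vartheta)=\mathrm{sq}(\vartheta+\vartheta')\,\mathrm{sq}(\vartheta-\vartheta').
$$

The variables $\vartheta\pm\vartheta'$ are independent and uniform modulo 4. The autocorrelation of the square wave is the triangle wave $\mathrm{tri}(y)$ of period 4, equal to $1-|y|$ for $|y|\le2$. Averaging the product of the initial and final signs gives

$$
1-2p(s)=\mathbb E\left[\mathrm{tri}\big(s(u+u')\big)\,\mathrm{tri}\big(s(u-u')\big)\right]. \tag{E1}
$$

For $s\le1$, the right side is $1-2s\,\mathbb E|u-u'|+s^2\,\mathbb E|u^2-u'^2|$. The product formula for $\cos\varphi-\cos\varphi'$ gives $\mathbb E|u-u'|=2(2/\pi)^2=8/\pi^2$. The identity $u^2=(1+\cos2\varphi)/2$ then gives $\mathbb E|u^2-u'^2|=4/\pi^2$. This proves the first part of Eq. (2).

For general $s$, insert $\mathrm{tri}(y)=\frac8{\pi^2}\sum_{m\ \mathrm{odd}}m^{-2}\cos(m\pi y/2)$ into Eq. (E1). In terms of the Bessel function $J_0$,

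$$
p(s)=\frac12-\frac{32}{\pi^4}\sum_{m,m'\ge1\ \mathrm{odd}}\frac{J_0\big(\pi s(m+m')/2\big)\,J_0\big(\pi s(m-m')/2\big)}{m^2m'^2}. \tag{E2}
$$

The weights $32/(\pi^4m^2m'^2)$ sum to $1/2$. We have $|J_0|\le1$ everywhere, $|J_0(y)|<0.41$ for $y\ge\pi$, and $J_0(y)\to0$ as $y\to\infty$. The remaining parts of Eq. (2) follow.
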